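\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\def\Br{\mathrm{Br}}
\def\Tr{\mathrm{Tr}}
\def\End{\mathrm{End}}
\def\Ind{\mathrm{Ind}}
\def\Res{\mathrm{Res}}
\def\Id{\mathrm{Id}}
\def\op{\mathrm{op}}
\def\ten{\otimes}
\def\tenkP{\otimes_{kP}}
\def\tenkQ{\otimes_{kQ}}
\def\tenkS{\otimes_{kS}}

\title[Weights and the source permutation module]
{A short proof that weight modules are summands of the source permutation module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $B$ a block of a finite group algebra with defect group $P$ and source
idempotent $i$, Kessar and Linckelmann proved that the Green correspondents
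of the weights of $B$ are direct summands of the source permutation module
$Bi\tenkP k$. We give a short proof, over an arbitrary field of
characteristic $p$, by writing down one homomorphism onto the weight and
evaluating it at one element. We also deduce their other main result, which
compares $Bi\tenkP k$ with the Sylow permutation module, from a single double
coset decomposition.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is a prime, $k$ is a field of characteristic $p$, and $G$ is
a finite group. A \emph{weight} of $G$ is a pair $(Q,X)$, where $Q$ is a
$p$-subgroup and $X$ is a $kN_G(Q)/Q$-module which is both simple and
projective. As a $kN_G(Q)$-module, $X$ has vertex $Q$, so it has a Green
correspondent, an indecomposable $kG$-module with vertex $Q$. Alperin
\cite[Lemma 1]{Alp87} observed that all these Green correspondents are
summands of the Sylow permutation module $kG\tenkS k$, where $S$ is a Sylow
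$p$-subgroup of $G$.

Kessar and Linckelmann \cite{KL} attach to a block $B$ of $kG$, with defect
group $P$ and source idempotent $i\in B^P$, the \emph{source permutation
module} $Bi\tenkP k$. Unlike $B\tenkS k$, it is preserved by splendid Morita
equivalences. The purpose of this note is to give simpler proofs of the two
main results of their paper. We begin with their refinement of Alperin's
observation, which has since been applied by Huang and Li \cite{HL} to blocks
with a Klein four defect group.

\begin{Theorem}[{\cite[Theorems 1.3, 4.1]{KL}}] \label{weight-thm}
Suppose that $B$ is a block of $kG$, that $P$ is a defect group of $B$, and
that $i\in B^P$ is a source idempotent. If $(Q,X)$ is a weight of $G$ whose
Green correspondent $U$ belongs to $B$, then $Bi\tenkP k$ has a direct
summand isomorphic to $U$.
\end{Theorem}

The proof is given in Section \ref{weight-section}. The only earlier proof
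known to us is that of \cite[Theorem 4.1]{KL}. It obtains a map
$U\to Bi\tenkP k$ from a result of \cite{Li94} locating a source of $U$ in
$iU$. It then uses a criterion for split injectivity and two results of
Brou\'e \cite{Broue85} to reduce the problem to showing that this map is not
a sum of traces from proper subgroups of $Q$, and excludes such a sum by a
factorisation argument for trivial source modules.

None of these steps is needed here. We return to the plan of Alperin's
argument, which is to find $X$ in the restriction to $N_G(Q)$; the
Burry--Carlson--Puig theorem then supplies $U$. Since $X$ is simple and
projective, it is enough to find a $kN_G(Q)$-homomorphism
$Bi\tenkP k\to X$ which is nonzero on some $Q$-fixed element. The point is
that, after conjugating $(P,i)$ suitably, the generator $i\ten 1$ is such an
element, and its image can be read off from $\Br_Q(i)$.

\medskip
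We prove the other main result of \cite{KL} in the following form.

\begin{Theorem}[{cf. \cite[Theorem 1.2]{KL}}] \label{Sylow-thm}
Suppose that $B$ is a block of $kG$, that $P$ is a defect group of $B$, and
that $i\in B^P$ is a source idempotent for which the $k$-algebra $iB^Pi$ is
split. For any Sylow $p$-subgroup $S$ of $G$ we have
$$B\tenkS k\ \cong\ (Bi\tenkP k)^{\oplus m}\oplus Y,$$
where $m\geq 1$ and the indecomposable summands of $Y$ have vertices of order
less than $|P|$. In particular, $Bi\tenkP k$ is isomorphic to a direct summand
of $B\tenkS k$, and the two modules have the same indecomposable summands
with vertex $P$, up to isomorphism.
\end{Theorem}

The proof is given in Section \ref{Sylow-section}. The simplification here is
more modest. As in \cite{KL} we use Green's Indecomposability Theorem, but
the analysis of pointed groups leading up to \cite[Proposition 3.7]{KL} is
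replaced by one application of the Krull--Schmidt Theorem, which yields both
assertions together.

\section{Background on blocks and modules} \label{background-section}

Modules are finite-dimensional, and $V\mid W$ means that $V$ is isomorphic to
a direct summand of $W$. For $H\leq G$ we identify $kG$-$kH$-bimodules with
$k(G\times H)$-modules. We write ${}^xa=xax^{-1}$, and fixed points
$(kG)^H$ and traces $\Tr^G_H$ refer to this action.

For a $p$-subgroup $Q$ of $G$, the Brauer homomorphism
$\Br_Q:(kG)^Q\to kC_G(Q)$ deletes the group elements outside $C_G(Q)$. It is
an $N_G(Q)$-equivariant algebra homomorphism which vanishes on traces from
proper subgroups of $Q$. Thus if $P\leq G$ and $c\in (kG)^P$, then sorting
$G/P$ into $Q$-orbits gives
\begin{equation} \label{Brauer-trace}
\Br_Q(\Tr^G_P(c))\ =\ \sum_{x\in [G/P],\ Q\leq {}^xP} \Br_Q({}^xc).
\end{equation}
If $f$ is an idempotent in $(kG)^P$ and $x\in G$, then right multiplication
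by $x$ induces an isomorphism of $kG$-modules
\begin{equation} \label{conjugate}
kG({}^xf)\ten_{k({}^xP)} k\ \cong\ kGf\tenkP k.
\end{equation}

Let $B=kGb$ be a block, with unit element $b$. A \emph{defect group} of $B$
is a subgroup $P$ minimal subject to $b\in\Tr^G_P(B^P)$, or equivalently, a
$p$-subgroup maximal subject to $\Br_P(b)\neq 0$. A \emph{source idempotent}
is a primitive idempotent $i$ of $B^P$ with $\Br_P(i)\neq 0$.

We use three textbook results. The first and third are also used in
\cite{KL}. Remarks \ref{Puig-Remark} and \ref{BCP-Remark} recall the short
proofs of the first, and of the second in the case we need.

\begin{Proposition}[{Puig \cite{Puig81}; see \cite[Section 5.5]{LiI},
\cite[Section 6.4]{LiII}}] \label{Puig-Prop}
Let $B=kGb$ be a block with defect group $P$ and source idempotent
$i\in B^P$.
\begin{itemize}
\item[{\rm (i)}] We have $b=\Tr^G_P(c)$ for some $c$ in the ideal $B^PiB^P$.
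\item[{\rm (ii)}] We have $B\mid Bi\tenkP kG$ as $kG$-$kG$-bimodules.
\end{itemize}
\end{Proposition}

\begin{Proposition}[{Burry--Carlson \cite{BC82}, Puig \cite{Puig81}}]
\label{BCP-Prop}
Let $Q$ be a $p$-subgroup of $G$, let $X$ be an indecomposable
$kN_G(Q)$-module with vertex $Q$, and let $U$ be its Green correspondent.
If $M$ is a $kG$-module with $X\mid \Res^G_{N_G(Q)}(M)$, then $U\mid M$.
\end{Proposition}

\begin{Proposition}[{Green \cite{Green59}; see \cite[Theorem 5.12.3]{LiI}}]
\label{Green-Prop}
Let $H$ be a subnormal subgroup of $p$-power index in a finite group $L$.
If $V$ is an absolutely indecomposable $kH$-module, then $\Ind^L_H(V)$ is
absolutely indecomposable.
\end{Proposition}

\section{Weights, and proof of Theorem \ref{weight-thm}}
\label{weight-section}

The following Lemma involves no block theory. For $f=1$ and $P$ a Sylow
$p$-subgroup it is Alperin's observation.

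\begin{Lemma} \label{key-Lemma}
Let $(Q,X)$ be a weight of $G$ with Green correspondent $U$. Let $P$ be any
$p$-subgroup of $G$ containing $Q$, and let $f$ be an idempotent in $(kG)^P$.
If $\Br_Q(f)X\neq 0$, then $U\mid kGf\tenkP k$.
\end{Lemma}

\begin{proof}
Set $N=N_G(Q)$, and regard $M=kGf\tenkP k$ as a direct summand of
$kG\tenkP k$. The $p$-group $N\cap P$ commutes with the idempotent
$\Br_Q(f)$. It therefore acts on the nonzero space $\Br_Q(f)X$, and so fixes
a nonzero vector $v$ in this space. Since $v$ is fixed by $N\cap P$, there is
a well-defined $kN$-homomorphism
$$\lambda : kG\tenkP k\to X,\qquad
\lambda(g\ten 1)=
\begin{cases}
nv & \text{if } gP=nP \text{ with } n\in N,\\
0 & \text{if } g\notin NP.
\end{cases}$$
The group $Q$ is contained in $P$ and acts trivially on $X$, so
$\lambda(ugu^{-1}\ten 1)=\lambda(g\ten 1)$ for $u\in Q$ and $g\in G$. Now
$f-\Br_Q(f)$ is a linear combination of sums over non-trivial
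$Q$-conjugation orbits in $G$, and these orbits have length divisible by $p$.
Hence
$$\lambda(f\ten 1)\ =\ \lambda(\Br_Q(f)\ten 1)\ =\ \Br_Q(f)v\ =\ v\ \neq\ 0.$$
The element $f\ten 1$ of $M$ is fixed by $Q$. Thus $\lambda$ restricts to a
nonzero homomorphism of $kN/Q$-modules $M^Q\to X$. As $X$ is simple and
projective, this homomorphism is onto and has a section $X\to M^Q$. Viewed as
a map into $M$, this is a $kN$-linear section of $\lambda|_M$. Therefore
$X\mid\Res^G_N(M)$, and $U\mid M$ by Proposition \ref{BCP-Prop}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weight-thm}]
Set $b=1_B$. Since $U$ belongs to $B$, it is not a summand of
$kG(1-b)\tenkQ k$. Lemma \ref{key-Lemma}, applied to the subgroup $Q$ and the
idempotent $1-b$, gives $\Br_Q(1-b)X=0$. Thus $\Br_Q(b)X\neq 0$.

Write $b=\Tr^G_P(c)$ with $c\in B^PiB^P$, using Proposition
\ref{Puig-Prop}\,(i). By \eqref{Brauer-trace} there is $x\in G$ such that
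$Q\leq {}^xP$ and $\Br_Q({}^xc)X\neq 0$. Since ${}^xc\in B^Q({}^xi)B^Q$ and
$\Br_Q$ is an algebra homomorphism, we have $\Br_Q({}^xi)X\neq 0$. Lemma
\ref{key-Lemma} and \eqref{conjugate} now give
\[
U\ \mid\ kG({}^xi)\ten_{k({}^xP)}k\ \cong\ Bi\tenkP k. \qedhere
\]
\end{proof}

\section{The Sylow permutation module, and proof of Theorem \ref{Sylow-thm}}
\label{Sylow-section}

We restrict Proposition \ref{Puig-Prop}\,(ii) to $S$ on the right, and sort
the $P$-$S$-double cosets according to whether or not they consist of a
single coset of $S$.

\begin{proof}[Proof of Theorem \ref{Sylow-thm}]
Set $b=1_B$. By \eqref{conjugate} we may replace $S$ by a conjugate and
assume that $P\leq S$. By Proposition \ref{Puig-Prop}\,(ii) we have, as
$kG$-$kS$-bimodules,
$$B\ \Big|\ \bigoplus_{x\in [P\backslash G/S]} W_x,
\qquad\text{where } W_x=Bi\tenkP k[PxS].$$
Set $R_x=P\cap{}^xS$. The $P$-set $PxS/S$ is isomorphic to $P/R_x$, so
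\begin{equation} \label{Wx}
W_x\tenkS k\ \cong\ Bi\ten_{kR_x}k.
\end{equation}

Suppose that $R_x=P$. Then $PxS=({}^xS)x$, and identifying $S$ with ${}^xS$
by conjugation turns $W_x$ into $\Ind_{G\times P}^{G\times {}^xS}(Bi)$. The
algebra $\End_{k(G\times P)}(Bi)\cong (iB^Pi)^\op$ is split local, so $Bi$ is
absolutely indecomposable. Since $P$ is subnormal in ${}^xS$, Proposition
\ref{Green-Prop} shows that $W_x$ is indecomposable.

By the Krull--Schmidt Theorem, it follows that
$$B\ \cong\ W_{x_1}\oplus\cdots\oplus W_{x_m}\oplus W'$$
for some $m\geq 0$, where $R_{x_j}=P$ for all $j$, and where $W'$ is a
summand of the sum of those $W_x$ for which $R_x<P$. Apply $-\tenkS k$. By
\eqref{Wx}, each $W_{x_j}$ contributes a copy of $Bi\tenkP k$, and
$Y=W'\tenkS k$ is a summand of a sum of modules $kG\ten_{kR_x}k$ with
$R_x<P$. This is the required decomposition, provided that $m\geq 1$.

To see that $m\geq 1$, restrict to $\Delta P=\{(u,u)\mid u\in P\}$. The module
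$W_x$ is a summand of the permutation $k(G\times S)$-module
$kG\tenkP k[PxS]$, whose point stabilisers have order $|R_x|$. Since the
trivial $k\Delta P$-module has vertex $\Delta P$, it is not a summand of
$W'$. But it is a summand of $B$. Indeed, as $\Br_P(b)\neq 0$, some
$g\in C_G(P)$ occurs in $b$, and taking the coefficient of $g$ is a
$k\Delta P$-homomorphism $B\to k$ which is nonzero on the trivial submodule
$kb$. Thus $B\not\cong W'$, and so $m\geq 1$.
\end{proof}

\section{Further remarks} \label{remarks-section}

The first two remarks contain nothing new. They record standard arguments,
so that the reader can check that the results quoted in Section
\ref{weight-section} are elementary and need no hypothesis on $k$.

\begin{Remark} \label{Puig-Remark}
Proposition \ref{Puig-Prop} is proved as follows. Write $b$ as a sum of
primitive idempotents $j$ of $B^P$. The ideals $\Tr^G_P(B^PjB^P)$ of the
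local algebra $Z(B)$ have sum $\Tr^G_P(B^P)=Z(B)$, so one of them contains
$b$. Fix such a $j$. By \eqref{Brauer-trace} with $Q=P$, the ideals
$B^P\cap\ker(\Br_P)$ and $B^P({}^xj)B^P$, for $x\in N_G(P)$, have sum $B^P$.
By Rosenberg's Lemma one of them contains $i$, and it is not the first. So
$i\in B^P({}^xj)B^P$ for some $x\in N_G(P)$. Being primitive, $i$ and ${}^xj$
are then conjugate in $B^P$, whence $B^PiB^P={}^x(B^PjB^P)$. Conjugation by
$x$ does not change the values of $\Tr^G_P$, and (i) follows.

By (i), and since $Z(B)$ is local, there are $a,a'\in B^P$ such that
$z=\Tr^G_P(aia')$ is invertible in $Z(B)$. The bimodule homomorphisms
$B\to Bi\tenkP kG\to B$ given by
$y\mapsto\sum_{x\in [G/P]} yxai\ten x^{-1}$ and $y\ten g\mapsto ya'g$ compose
to multiplication by $z$. This proves (ii).
\end{Remark}

\begin{Remark} \label{BCP-Remark}
We used Proposition \ref{BCP-Prop} only for simple $X$. In that case it
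follows from the Green correspondence and Fitting's Lemma. Set $N=N_G(Q)$ and
$V=\Ind^G_N(X)$, with canonical $kN$-homomorphisms $\iota:X\to V$ and
$\pi:V\to X$. By the Green correspondence, $V\cong U\oplus V'$, where the
indecomposable summands of $V'$ have vertices of order less than $|Q|$, and
$X$ occurs exactly once as a summand of $\Res^G_N(U)$. So $X$ is a summand
neither of $\Res^G_N(V')$ nor of $\ker(\pi)$. By Schur's Lemma every
composite of $kN$-homomorphisms $X\to\ker(\pi)\to X$ is zero, and hence
$\theta\mapsto\pi\theta\iota$ is multiplicative on $\End_{kG}(V)$.

If $X\mid\Res^G_N(M)$, then Frobenius reciprocity gives $kG$-homomorphisms
$V\to M\to V$ whose composite $\theta$ satisfies $\pi\theta\iota=\Id_X$. For
large $n$, the module $Z=\theta^n(V)$ is a summand of $V$ on which $\theta$
is an automorphism, so $Z\mid M$. Since $\pi\theta^n\iota=\Id_X$, we have
$X\mid\Res^G_N(Z)$. Thus $Z\nmid V'$, which forces $U\mid Z$.
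\end{Remark}

\begin{Remark}
Theorem \ref{weight-thm} has no hypothesis on $k$, but the hypothesis on
$iB^Pi$ in Theorem \ref{Sylow-thm} cannot be omitted. Take $k=\mathbb{F}_2$,
let $G$ be dihedral of order $24$, and let $r\in G$ have order $12$. Set
$b=r^4+r^8$, $B=kGb$ and $P=\langle r^3\rangle$. The kernel of $\Br_P$ lies
in the nilpotent ideal $(1+r^6)kG$, and
$\Br_P(B^P)=k\langle r\rangle b\cong\mathbb{F}_4P$. So $B^P$ is local, with
residue field $\mathbb{F}_4$. Since $\Br_S(b)=0$ for a Sylow $2$-subgroup
$S$, it follows that $B$ is a block with defect group $P$ and source
idempotent $i=b$. As $B$ has dimension $16$, the module $Bi\tenkP k$ has
dimension $4$, whereas $B\tenkS k$ has dimension $2$.
\end{Remark}

\end{document}
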